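# Summing the High-Dimension Expansion of the Black Hole Negative Mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** The negative eigenvalue $\lambda(d)$ of the $d$-dimensional Schwarzschild black hole is known at large $d$ through four subleading orders, in a series that is believed to diverge. We reduce the eigenvalue problem to a Riccati equation free of spurious singularities, and use it to obtain four more orders in closed form. We prove that the series is Borel summable and that its sum is the exact eigenvalue. A regulated Borel integral then gives $\lambda(d)$ exactly for every real $d>3$, including $d=4$. We also prove that the series diverges, and find the sharp growth rate $k!\,(2/\log k)^k$ of its coefficients. The new orders give a rational interpolation which is about ten times closer to the known numerical data than the earlier one.

## 1 Introduction and Summary

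The Euclidean Schwarzschild solution has one negative mode, found by Gross, Perry and Yaffe [1]. It accounts for the decay of hot flat space. Its eigenvalue $-\lambda$ also sets the threshold $k_{GL}=\sqrt\lambda$ of the Gregory–Laflamme instability of black strings [2]. We work at unit horizon radius and write $n=d-3$.

No closed form for $\lambda(d)$ is known, and analytic work has relied on expansions in the dimension. Kol and Sorkin found the leading behavior at high $d$ [3]. Asnin, Gorbonos, Hadar, Kol, Levi and Miyamoto [4] used the master equation of [5] to obtain $\lambda=n-1+2/n+\dots$, assuming that the near horizon region decouples from the asymptotic one. Together with an expansion around $d=3$, this gave them an interpolation good to 2%.

The large $D$ method [6, 7] has since been developed extensively. To our knowledge the best result for $\lambda$ is that of Emparan, Suzuki and Tanabe [8], reobtained in [9]:

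$$\frac{k_{GL}}{\sqrt n}=1-\frac1{2n}+\frac7{8n^2}+\frac{2\zeta_3-\frac{25}{16}}{n^3}+\frac{\frac{363}{128}-5\zeta_3}{n^4}+\dots \tag{1.1}$$

It was also argued heuristically in [8] that the series diverges, because decoupling is violated by effects of size $n^{-n/2}$. Rigorous work has addressed the existence of the instability (see [10] and references therein).

In this paper we determine how the whole series is related to the eigenvalue. Section 2 derives the Riccati equation, and section 3 solves it at high $d$. Section 4 matches the two regions with error bounds, for complex $d$. Section 5 sums the series at low $d$, and section 6 treats its high orders. Section 7 compares an interpolation with numerical data. The integrals we need are collected in appendix A.

**Summary of results.** Write

$$\lambda=\frac{n(n+1)}{n+2}\,\Lambda(n),\qquad \zeta_i=\zeta(i),\qquad \zeta_{i,j}=\sum_{l>m\ge1}l^{-i}m^{-j}. \tag{1.2}$$

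Let $a_k$ be the numbers generated by the recursion (3.1), and let $\mathcal B(s)=\sum_{k\geq0} a_ks^k/k!$.

**Theorem.**

(a) *As $n\to\infty$, $\Lambda\sim\sum a_kn^{-k}$ to all orders. Here $a_0=1$, $a_1=a_2=0$, $a_3=4\zeta_3$, $a_4=-8\zeta_3$, and*

$$\begin{aligned}
a_5&=16\zeta_3-76\zeta_5,\\
a_6&=-32\zeta_3+240\zeta_5+8\zeta_3^2-320\zeta_6,\\
a_7&=64\zeta_3-656\zeta_5-32\zeta_3^2+1600\zeta_6+384\zeta_3\zeta_4+292\zeta_7,\\
a_8&=-128\zeta_3+1664\zeta_5+96\zeta_3^2-6400\zeta_6-2304\zeta_3\zeta_4+4136\zeta_7\\
&\quad+6736\zeta_3\zeta_5+10064\zeta_8-1600\zeta_{6,2}.
\end{aligned}\tag{1.3}$$

(b) *The function $\mathcal B$ is entire, and for every real $n>0$*

$$\Lambda(n)=\lim_{\gamma\to0^+}\,n\int_0^\infty s^{-\gamma s}\,e^{-ns}\,\mathcal B(s)\,ds. \tag{1.4}$$

*There is a constant $R$ such that for $n>R$ the integral converges absolutely at $\gamma=0$, so that $\Lambda$ is the ordinary Borel sum.*

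(c) *The series diverges for every $n$. More precisely,*

$$\limsup_{k\to\infty}\ \big(|a_k|/k!\big)^{1/k}\log k=2. \tag{1.5}$$

We also prove that $n(n+1)/(n+2)<\lambda<n$ for all $n>0$. The interpolation (7.1) reduces the largest deviation from the data in table 1 from 1.7% to 0.16%.

**Discussion.** The $a_k$ are computed in the near horizon region alone. By (b), these data nevertheless fix $\lambda$ in every dimension, even where the two regions do not separate at all.

*Comparison with [4, 8].* The terms through $a_2$ reproduce [4], and those through $a_4$ reproduce (1.1). Part (a) justifies the boundary condition assumed in both papers, to all orders. Part (c) proves the divergence anticipated in [8]. The envelope of the terms is smallest at $k\approx\frac n2\log n$, where it has the size $n^{-(1/2+o(1))n}$ estimated there. Part (b) shows that this scale limits only the truncated series: no non-perturbative term has to be added to the Borel sum.

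*Open questions.* We have not estimated $R$, so we do not know whether the regulator in (1.4) is needed at $d=4$. It would also be interesting to extend the method to quasinormal frequencies.

## 2 Set-up

The master equation [5, 4] is

$$\Big[-\frac1{r^{n+1}}\partial_r\,fr^{n+1}\partial_r-\frac{2(n+2)n^3}{r^2\big(2(n+1)r^n-n-2\big)^2}\Big]\psi=-\lambda\psi,\qquad f=1-r^{-n}. \tag{2.1}$$

The function $\psi$ must be regular at $r=1$ and belong to $L^2(r^{n+1}dr)$. We use the notation

$$t=n\log r,\quad y=e^{-t}=1-f,\quad \epsilon=\frac1n,\quad\delta=2\epsilon,\quad b=1+\delta,\quad c=\frac{\epsilon}{2b},\quad g=1+bf.$$

A prime means $d/dt$, and $C$ denotes a constant which may change from line to line. Equation (2.1) becomes

$$f\psi''+\psi'+\frac{2by^2}{g^2}\psi=\epsilon^2\lambda e^{\delta t}\psi. \tag{2.2}$$

For real $n>0$ the essential spectrum of the operator in (2.1) is $[0,\infty)$. The regular solution at $\lambda=0$ is $(1-bf)/(1+bf)$, which has exactly one node. By Sturm oscillation theory there is exactly one negative eigenvalue, and it is simple.

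This eigenvalue is real analytic in $n>0$. Indeed, rescaling $\psi$ by $r^{n/2}$ makes the Hilbert space independent of $n$. Locally in $n$, the potential and the ratio of the functions $f$ at two values of $n$ are bounded and holomorphic. The quadratic forms therefore define a holomorphic family of type (B), whose simple isolated eigenvalues are analytic [11, ch. VII].

**The Riccati equation.** Substituting $\psi=e^{-(1+\epsilon)t}\varphi/g$ in (2.2) gives

$$g^2e^{bt}\Big(\frac{fe^{-bt}}{g^2}\varphi'\Big)'=\big[\epsilon^2\lambda e^{\delta t}-\epsilon(1+\epsilon f)\big]\varphi. \tag{2.3}$$

Define $G$ by $\varphi'/\varphi=-cgG/f$. Using $g'+bg=2b(1+\epsilon f)$ and $\epsilon^2\lambda=2c(1+\epsilon)\Lambda$, we get

$$-gG'+2b(1+\epsilon f)(1+G)+\frac{cg^2G^2}{f}=2(1+\epsilon)\Lambda e^{\delta t}.$$

Now put $H=(\Lambda e^{\delta t}-1-G)/g$. Since $\delta g-2b(1+\epsilon f)=-2(1+\epsilon)$,

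$$g^2(H'-bH)=-gG'+2b(1+\epsilon f)(1+G)-2(1+\epsilon)\Lambda e^{\delta t}.$$

Regularity at the horizon means $G(0)=0$. The last two equations therefore give

$$\boxed{\,H'=bH-\frac{c\,G^2}{f},\qquad G=\Lambda e^{\delta t}-1-gH,\qquad \Lambda=1+H(0).\,} \tag{2.4}$$

The singularity of (2.2) at $g=0$ has disappeared.

For real $n>0$ the eigenfunction is positive and $\partial_r\log\psi\to-\sqrt\lambda$. Hence $e^{-bt}H\to0$, and (2.4) gives

$$\Lambda-1=c\int_0^\infty e^{-bt}\,\frac{G^2}{f}\,dt>0.$$

Integrating (2.3) against $e^{-bt}/g^2$ shows that its square bracket changes sign. As $1+\epsilon f<e^{\delta t}$ for $t>0$, this forces $\lambda<n$. These are the two bounds quoted in the summary.

## 3 High $d$

Discarding the growing solution $e^{bt}$, we write (2.4) as

$$H(t)=c\int_t^\infty e^{-b(\tau-t)}\frac{G[H]^2}{f}\,d\tau,\qquad G[H]=(1+H(0))e^{\delta t}-1-gH. \tag{3.1}$$

Expand in $\epsilon$ under the integral sign. Since $c=O(\epsilon)$, this determines a formal series $H=\sum_{k\geq1} H_k(t)\epsilon^k$ recursively. We define $a_0=1$ and $a_k=H_k(0)$. In this section we compute these numbers. Their relation to $\lambda$ is proved in section 4.

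By induction, each $H_k$ is analytic at $t=0$ and in $\operatorname{Re}t>0$, and grows at most polynomially in closed subsectors. It is an iterated integral in $y$ with singularities only at $0,1,\infty$, which is why multiple zeta values appear.

**The iteration.** Set

$$E=e^{\delta t}-1,\qquad \beta=2+\delta,\qquad d\omega=\frac{dt}{e^t-1},\qquad\langle F\rangle=\int_0^\infty Fe^{-\delta t}d\omega.$$

Since $ge^t=1+\beta(e^t-1)$, equation (3.1) is equivalent to

$$\Lambda=1+c\langle G^2\rangle,\qquad G=E+c\,\mathcal K[G^2],$$

$$\mathcal K[F]=e^{\delta t}\Big(\langle F\rangle-\big(1+\beta(e^t-1)\big)\int_t^\infty Fe^{-\delta\tau}d\omega\Big). \tag{3.2}$$

Let $Z=E^2e^{-\delta t}=2\cosh\delta t-2$, and define

$$A=\int_t^\infty E\,d\omega,\qquad N=\int_0^tE\,d\tau,\qquad W=\int_t^\infty Z\,d\omega,\qquad S=W(0).$$

Exchanging the order of integration gives $\langle E\,\mathcal K[F]\rangle=\langle UF\rangle$ with $U=A-\beta N$. We also have

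$$J:=\mathcal K[E^2]=e^{\delta t}\big(S-W-\beta(e^t-1)W\big).$$

Inserting $G=E+cJ+2c^2\mathcal K[EJ]+\dots$ yields

$$\Lambda=1+cS+2c^2\langle UE^2\rangle+c^3\big(\langle J^2\rangle+4\langle UEJ\rangle\big)+O(\epsilon^9). \tag{3.3}$$

The error is $O(\epsilon^9)$ because the term of order $c^j$ contains $j+1$ factors of $E$. We express the terms through

$$m_i=\int_0^\infty t^i d\omega=i!\,\zeta_{i+1},\qquad L_j(t)=\int_t^\infty\tau^jd\omega,\qquad[i,j]=\int_0^\infty t^iL_j\,d\omega.$$

The values of $[i,j]$ are listed in appendix A.

*First order.* Directly,

$$S=2(\zeta_3\delta^2+\zeta_5\delta^4+\zeta_7\delta^6+\dots). \tag{3.4}$$

*Second order.* Here $\langle UE^2\rangle=\int Z(A-\beta N)\,d\omega$. Through order $\delta^6$,

$$\begin{aligned}
\int ZA\,d\omega&=[2,1]\delta^3+\tfrac12[2,2]\delta^4+\big(\tfrac16[2,3]+\tfrac1{12}[4,1]\big)\delta^5+\tfrac1{24}m_2m_4\delta^6,\\
\int ZN\,d\omega&=\tfrac12m_4\delta^3+\tfrac16m_5\delta^4+\tfrac1{12}m_6\delta^5+\tfrac1{45}m_7\delta^6.
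\end{aligned}$$

Therefore

$$\begin{aligned}\langle UE^2\rangle={}&-23\zeta_5\delta^3+(\zeta_3^2-40\zeta_6-12\zeta_5)\delta^4-(118\zeta_7+20\zeta_6)\delta^5\\&+(2\zeta_3\zeta_5-224\zeta_8-60\zeta_7)\delta^6+O(\delta^7).\end{aligned} \tag{3.5}$$

*Third order.* Sort by powers of $\beta$, writing $\langle J^2\rangle+4\langle UEJ\rangle=\delta^4(X_0+\beta X_1+\beta^2X_2)$. Then

$$\begin{aligned}
\delta^4X_1&=-2\int e^{\delta t}(S-W)W\,dt-4\int EAW\,dt-4\int EN(S-W)\,d\omega,\\
\delta^4X_2&=\int e^{\delta t}(e^t-1)W^2dt+4\int ENW\,dt.
\end{aligned}$$

Up to relative order $\delta^2$ we may use

$$W=\delta^2L_2,\qquad A=\delta L_1+\tfrac12\delta^2L_2,\qquad EN=\delta^2\big(\tfrac12t^3+\tfrac5{12}\delta t^4\big).$$

The integrations by parts in appendix A then give, up to $O(\delta^2)$,

$$\begin{aligned}
X_1&=-4[2,3]-2[4,1]+\delta\big([4,2]-\tfrac23[5,1]-\tfrac83m_2m_4\big)\\
&=-48\zeta_7+\delta\,(6\zeta_8-128\zeta_3\zeta_5+40\zeta_{6,2}),\\
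X_2&=\tfrac23m_5+\tfrac12m_6-2[3,2]+\delta\big(\tfrac13m_7+\tfrac12m_6-\tfrac23m_5+2[3,2]-[4,2]\big)\\
&=80\zeta_6+288\zeta_7+48\zeta_3\zeta_4\\
&\quad+\delta\,(432\zeta_7-80\zeta_6-48\zeta_3\zeta_4+1074\zeta_8+480\zeta_3\zeta_5-120\zeta_{6,2}).
\end{aligned}$$

To find $X_0$, set $\beta=0$ in (3.2) and treat $c$ and $\delta$ as independent small positive parameters. The problem becomes

$$G'=\delta(1+G)+\frac{cG^2}{e^t-1},\qquad G(0)=0.$$

Its solution is $G=-c^{-1}f\,\partial_f\log{}_2F_1(\alpha_+,\alpha_-;1;f)$, where $\alpha_++\alpha_-=\delta$ and $\alpha_+\alpha_-=-c\delta$. Gauss's formulas at $f=1$ give

$$1+c\langle G^2\rangle=\lim_{t\to\infty}e^{-\delta t}(1+G)=\frac{\Gamma(1+\delta)\Gamma(1-\alpha_+)\Gamma(1-\alpha_-)}{\Gamma(1-\delta)\Gamma(1+\alpha_+)\Gamma(1+\alpha_-)}.$$

The logarithm of this expression is

$$2\sum_{k\ge3\text{ odd}}\frac{\zeta_k}{k}(\alpha_+^k+\alpha_-^k-\delta^k)=2\zeta_3c\delta^2+2\zeta_5c^2\delta^3+2\zeta_7c^3\delta^4+\dots,$$

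where each coefficient of $c^j$ has relative corrections $O(\delta^2)$. Exponentiating, we read off $X_0=2\zeta_7+4\zeta_3\zeta_5\delta+O(\delta^2)$. Restoring $\beta=2+\delta$,

$$\begin{aligned}X_0+\beta X_1+\beta^2X_2={}&320\zeta_6+1058\zeta_7+192\zeta_3\zeta_4\\&+\delta\,(2832\zeta_7+4308\zeta_8+1668\zeta_3\zeta_5-400\zeta_{6,2})+O(\delta^2).\end{aligned} \tag{3.6}$$

Finally, insert (3.4)–(3.6) in (3.3), with $\delta=2\epsilon$ and $c=\epsilon/(2+4\epsilon)$. This gives the coefficients in part (a) of the theorem.

## 4 Matching the two regions

From now on $n$ may be complex.

**The near horizon region.** We cut (3.1) off at a finite distance along a ray $t=\tau e^{i\alpha}$, $0\le\tau\le T$. Only $\alpha=0$ is needed for summability, and $\alpha=-\pi/4$ will be used in section 6. Put

$$\kappa=\max\big(0,\operatorname{Re}(\delta e^{i\alpha})\big),\qquad\|H\|_\mu=\sup_\tau e^{-\mu\tau}(|H|+|H'|).$$

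**Lemma 1.** *Fix $\alpha\in\{0,-\pi/4\}$, $0<\sigma<\cos\alpha$ and $M\ge1$. There is $\eta>0$ with the following property. If $|\epsilon|e^{\kappa T}\le\eta$ and $|h|\le M$, then (2.4) has a unique solution with $H(Te^{i\alpha})=h$ and $\|H\|_\kappa\le4M$. The number $\Lambda_T(\epsilon;h)=1+H(0)$ is holomorphic in $\epsilon$ and $h$. Writing $\Lambda_T(\epsilon)=\Lambda_T(\epsilon;0)$, we have*

$$|\Lambda_T(\epsilon)-1|\le C|\epsilon|e^{\kappa T},\qquad|\Lambda_T(\epsilon;h)-\Lambda_{T'}(\epsilon)|\le Ce^{-\sigma T'}\quad(1\le T'\le T). \tag{4.1}$$

*If $\kappa=0$, the same holds for $T=\infty$, with the end condition omitted.*

*Proof.* Choose $\sigma<\sigma'<\cos\alpha$. Take $\eta$ so small that $\kappa\le\sigma'-\sigma$ and $\operatorname{Re}(be^{i\alpha})-\sigma'$ is bounded below by a positive constant. With $t_T=Te^{i\alpha}$, we seek a fixed point of

$$H\mapsto he^{-b(t_T-t)}+c\int_t^{t_T}e^{-b(\tilde t-t)}\frac{G[H]^2}{f}\,d\tilde t.$$

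The first term has $\kappa$-norm at most $3M$. Since $G[H](0)=0$ and $|f|\ge\min(1,\tau)/C$, on the ball $\|H\|_\kappa\le4M$ we have

$$|G[H]/f|\le Ce^{\kappa\tau},\qquad|G[H]-G[\tilde H]|\le C\|H-\tilde H\|_\mu\, e^{\mu\tau}\quad(\mu=\kappa,\sigma').$$

The integral term therefore has $\kappa$-norm at most $C|\epsilon|e^{\kappa T}$, and its Lipschitz constant is at most $C\eta$ in both norms. For small $\eta$ the map preserves the ball and contracts both norms by a factor $1/2$. This gives existence, uniqueness and the first estimate. Holomorphy follows from the uniform convergence of the iterates.

The restriction of the solution to $[0,T']$ is a fixed point whose end value is at most $4Me^{\kappa T'}$ in modulus. By the contraction property, its distance in the $\sigma'$-norm from the fixed point with end value $0$ is at most $24Me^{(\kappa-\sigma')T'}$. This gives the second estimate. ∎

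For integers $j\ge1$ define $\rho_j$ by $\rho_je^{2j\rho_j}=\eta$. The sequence $\rho_j$ decreases, with $\rho_j^{-1}\le Cj$ and $\rho_j^{-1}\sim2j/\log j$. Let $\Delta_1=\Lambda_1$ and $\Delta_j=\Lambda_j-\Lambda_{j-1}$. By Lemma 1,

$$|\Delta_j(\epsilon)|\le Ce^{-\sigma j}\qquad\text{for }|\epsilon|\le\rho_j. \tag{4.2}$$

The Taylor coefficients in $\epsilon$ of the cut-off solution obey the recursion (3.1) with upper limit $je^{i\alpha}$. By induction they and their $t$-derivatives are polynomially bounded, uniformly in $j$. By dominated convergence they tend to the $H_k$. Hence, for either $\alpha$, the number $a_k$ is the sum over $j$ of the $k$-th Taylor coefficients of the $\Delta_j$. Cauchy's inequality gives

$$|a_k|\le C\sum_je^{-\sigma j}\rho_j^{-k}.$$

Fix $0<\theta<1$. The terms with $j\le k^\theta$ contribute at most $(Ck^\theta)^k$. In the other terms $\log j\ge\theta\log k$, and we use $\sum_j j^ke^{-\sigma j}\le Ck!\,\sigma^{-k}$. Taking $\alpha=0$ and letting $\theta,\sigma\to1$, we obtain

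$$\limsup_{k\to\infty}\,(|a_k|/k!)^{1/k}\log k\le2. \tag{4.3}$$

In particular, $\mathcal B$ is entire.

**Lemma 2.** *Let $F(n)$ be holomorphic in a half-plane $\operatorname{Re}(ne^{i\vartheta})>R$. Suppose that $|F(n)-\Lambda_l(1/n)|\le Ce^{-\sigma l}$ there, where $l=\lfloor|n|/5\rfloor$. Then, after increasing $R$, we have $\mathcal B(s)=O(e^{R|s|})$ on the ray $\arg s=\vartheta$, and*

$$F(n)=n\int_0^{\infty e^{i\vartheta}}e^{-ns}\mathcal B(s)\,ds.$$

*Proof.* The Nevanlinna–Sokal theorem [12] states that this conclusion holds provided

$$\Big|F(n)-\sum_{i<k}a_i\epsilon^i\Big|\le C^{k+1}k!\,|\epsilon|^k \tag{4.4}$$

for all $k$, uniformly in the half-plane. Let $P_j$ be the Taylor polynomial of $\Delta_j$ of degree $k-1$. The remainder in (4.4) equals

$$(F-\Lambda_l)+\sum_{j\le l}(\Delta_j-P_j)-\sum_{j>l}P_j.$$

For $j\le l$ and large $|n|$ we have $|\epsilon|\le\rho_j/2$. For $j\ge l$ we have $j|\epsilon|\ge1/6$. In both cases (4.2) and $\rho_j^{-1}\le Cj$ bound the term of index $j$ by $C^{k+1}e^{-\sigma j}(j|\epsilon|)^k$. The term $F-\Lambda_l$ obeys the same bound with $j=l$. Summing over $j$ gives (4.4). ∎

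**The asymptotic region.** Put $x=\log r=\epsilon t$ and $v=(e^t-1)^{1/2}\psi$. Equation (2.2) becomes

$$v_{xx}=(p^2+q)v,\qquad p^2=\frac{n^2}4+\lambda r^2,\qquad q=\frac{\lambda r^2y}f-n^2y^2\Big(\frac1{4f^2}+\frac{2b}{fg^2}\Big). \tag{4.5}$$

Setting $q=0$ gives the Bessel equation of flat space. We need an estimate of the usual Liouville–Green type [13].

**Lemma 3.** *On a ray $x\in x_1+e^{i\vartheta}[0,\infty)$ let $P=\operatorname{Re}(e^{i\vartheta}p)$. Suppose that $|p_x|\le M_0P$, $P\ge4(M_0+1)$ and $|q|\le1$. Then (4.5) has a decaying solution whose logarithmic derivative $w=v_x/v$ obeys $|w+p|\le M_0+1$. Replacing $q$ by $0$ changes $w$ by at most $\sup|q|$.*

*Proof.* The function $u=w+p$ must satisfy $u_x-2pu=p_x+q-u^2$. We solve this by iterating

$$u(x)=-\int_x^{\infty e^{i\vartheta}}\exp\Big(-2\int_x^{\tilde x}p\Big)\,(p_x+q-u^2)\,d\tilde x.$$

The modulus of the exponential, multiplied by $P$, integrates to $1/2$. The map therefore preserves the ball $|u|\le M_0+1$ and has Lipschitz constant $1/4$ there. Both estimates follow. The solution decays because $\operatorname{Re}(e^{i\vartheta}w)\le-3P/4$. ∎

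Let $\operatorname{Re}n>R$ with $R$ large, and let $|\Lambda-1|\le1/10$. We apply Lemma 3 with $\vartheta=0$ in the convex region

$$\mathcal D=\{x:\ |\operatorname{Im}x|<\tfrac13,\ \operatorname{Re}(nx)>|n|/5\},$$

which is invariant under translations to the right.

First we check the condition on $q$. In $\mathcal D$ we have $|y|<e^{-|n|/5}$ and $\operatorname{Re}n\operatorname{Re}x\le\frac83\operatorname{Re}(nx)$. For large $R$ this gives $|r^2y|\le|y|^{1/2}$, and hence $|q|\le1$.

Next we check the conditions on $p$. Let $\phi=\arg n$ and $\chi=\arg(\lambda r^2)$. Since $\frac23+\arcsin\frac1{10}<\frac\pi4$, we have $|\chi-\phi|\le\pi/4$ in the whole strip $|\operatorname{Im}x|<\frac13$. The two terms of $p^2$ thus make an angle of at most $3\pi/4$. It follows that $|p|\ge|n|/C$, and that $\arg p$ lies between $\phi$ and $\chi/2$.

Consequently the argument of $p_x=\lambda r^2/p$ lies between $\chi-\phi$ and $\chi/2$, so $|\arg p_x|\le3\pi/8$. Integrating $p_x$ from $\operatorname{Re}x=-\infty$, where $p=n/2$, we find

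$$\operatorname{Re}p\ge\tfrac12\operatorname{Re}n+\cos\tfrac{3\pi}8\,\big|p-\tfrac n2\big|,\qquad\big|p-\tfrac n2\big|=\frac{|\lambda r^2|}{|p+n/2|}\ge\frac{|p_x|}C.$$

So Lemma 3 applies, with an absolute constant $M_0$. The iterates in its proof are holomorphic in $(x,\Lambda,n)$, and therefore so is $w$.

**The eigenvalue problem.** We match at a real point $t=T\in(|n|/5,|n|/3)$. There $x=T/n$ lies in $\mathcal D$ and $p=n/2+O(1)$, so $v'/v=-\frac12+O(\epsilon)$. The definitions give

$$\frac{v'}v=\frac1{2f}-1-\epsilon-\frac{by}g-\frac{cgG}f. \tag{4.6}$$

Thus the decaying solution has $G(T)=O(1)$. It supplies an end value $H(T)=h(\Lambda,n)$, which is holomorphic and bounded by an absolute constant $M$.

Since $\kappa T\le2/3$, Lemma 1 applies for large $R$. The matching condition is

$$\Lambda=\Lambda_T\big(\epsilon;h(\Lambda,n)\big).$$

By (4.1) the right side is $1+O(\epsilon)$ throughout the disc $|\Lambda-1|\le1/10$. Rouché's theorem gives a unique root $\Lambda_+(n)$ in this disc.

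The root does not depend on $T$, because a matched solution remains matched when restricted to a shorter interval. We may therefore keep $T$ fixed while varying $n$ locally. This shows that $\Lambda_+$ is holomorphic in $\operatorname{Re}n>R$.

For real $n$ the matched solution is regular at the horizon and decays exponentially in $r$. It is thus the eigenfunction, and $\Lambda_+=\Lambda$. By (4.1), Lemma 2 applies with $\vartheta=0$:

$$\Lambda_+(n)=n\int_0^\infty e^{-ns}\mathcal B(s)\,ds,\qquad\operatorname{Re}n>R. \tag{4.7}$$

Together with (4.4), this proves part (a) of the theorem, and part (b) for $n>R$.

## 5 Low $d$

We reach $0<n\le R$ by an integral version of Lindelöf's summation method [14].

By sections 2 and 4, the function $F(z)=(\Lambda(z)-1)/z$ extends holomorphically to the half-plane $\operatorname{Re}z>R$ together with a neighborhood of the segment $[n/2,R+1]$. It is $O(z^{-2})$ at infinity. Inverting (4.7) gives

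$$\mathcal B(s)-1=\frac1{2\pi i}\int_{\mathcal C}e^{zs}F(z)\,dz.$$

We take $\mathcal C$ to be the upward line $\operatorname{Re}z=R+1$ with a thin rectangular indentation. The indentation runs along $\operatorname{Im}z=\pm\varrho$ and closes at $\operatorname{Re}z=n/2$. By Fubini's theorem,

$$\int_0^\infty s^{-\gamma s}e^{-ns}(\mathcal B-1)\,ds=\frac1{2\pi i}\int_{\mathcal C}F(z)Y_\gamma(z)\,dz,\qquad Y_\gamma(z)=\int_0^\infty s^{-\gamma s}e^{(z-n)s}ds.$$

On the side $\operatorname{Re}z=n/2$, dominated convergence shows that $Y_\gamma\to1/(n-z)$ boundedly.

On the rest of $\mathcal C$ we have $\pm\operatorname{Im}z\ge\varrho$. For $\gamma<\varrho/\pi$ we may rotate the $s$ integral to $\pm i\infty$, because at $s=|s|e^{i\theta}$ the exponent has real part

$$|s|\big[\cos\theta\,(\operatorname{Re}z-n-\gamma\log|s|)-\sin\theta\,(\operatorname{Im}z-\gamma\theta)\big].$$

On the rotated ray the integrand is bounded by $e^{-\varrho|s|/2}$. So again $Y_\gamma\to1/(n-z)$ boundedly.

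We can now pass to the limit under the integral and close $\mathcal C$ to the right. The result is $F(n)$. Since $n\int_0^\infty s^{-\gamma s}e^{-ns}ds\to1$, this proves (1.4) for all $d>3$.

## 6 High orders

It remains to show that (4.3) is an equality. We construct a second sum of the same series and bound its distance from the first from below.

Take $\alpha=-\pi/4$ in Lemma 1. In the half-plane $\operatorname{Re}(ne^{-3\pi i/4})>R$ we have $\kappa=0$, so we can define $\Lambda_-(n)=\Lambda_\infty(\epsilon)$. (This boundary condition is the natural one at negative $n$, which corresponds to AdS black branes [15].) Lemma 2 gives

$$\Lambda_-(n)=n\int_0^{\infty e^{-3\pi i/4}}e^{-ns}\mathcal B(s)\,ds. \tag{6.1}$$

**Lemma 4.** *For large $n$ on the ray $\arg n=3\pi/8$,*

$$|\Lambda_+-\Lambda_-|\ge e^{-C|n|}\,|n|^{-\frac12\operatorname{Re}n}.$$

*Proof.* Let $v_\pm$ be the solutions of (4.5) which are regular at the horizon and have parameters $\Lambda_\pm$. They continue analytically to $\operatorname{Re}t>0$. We compare their logarithmic derivatives $w_\pm$ at the point

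$$x_1=\tfrac13\log|n|\in\mathcal D,\qquad t_1=nx_1,\qquad|y_1|=|n|^{-\frac13\operatorname{Re}n}.$$

Put $\nu=n/2$.

*Step 1: comparison with flat space.* The solution $v_+$ is the one given by Lemma 3 on the real ray $x\ge x_1$. Its counterpart for $q=0$ is $K_\nu(\sqrt\lambda\,r)$.

By (4.6), $v_-$ and $v_-'$ decay along $\arg t=-\pi/4$. They also decay along the parallel ray from $t_1$, since the equation has bounded coefficients in the far part of the strip between the two rays. The decaying solution is unique up to a factor, because the Wronskian of two such solutions vanishes.

In the $x$ plane this second ray has direction $\vartheta=-5\pi/8$, so $|r|$ decreases along it. Hence $p-n/2$ and $p_x$ are $O(|n|^{2/3})$ while $P\sim|n|/\sqrt8$, and Lemma 3 applies. The counterpart for $q=0$ is now $I_{-\nu}(\sqrt\lambda\,r)$. Its logarithmic derivative is $O(n)$ for all $|\Lambda-1|\le1/10$. By Cauchy's inequality, so is the derivative of that quantity with respect to $\Lambda$ near $\Lambda=1$.

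On both rays $q=O(n^2y_1)$. The Wronskian of the Bessel functions, at $\xi=\sqrt{\lambda_+}\,e^{x_1}$, therefore gives

$$\frac1{I_{-\nu}(\xi)K_\nu(\xi)}=w_--w_++O(n^2y_1)+O\big(n(\Lambda_+-\Lambda_-)\big). \tag{6.2}$$

*Step 2: the Bessel functions.* Their power series give

$$|I_{\pm\nu}(\xi)|\le\Big|\frac{(\xi/2)^{\pm\nu}}{\Gamma(1\pm\nu)}\Big|\exp\frac{|\xi|^2}{4|\operatorname{Im}\nu|},\qquad K_\nu=\frac{\pi(I_{-\nu}-I_\nu)}{2\sin\pi\nu}.$$

As $|\xi|\sim|n|^{5/6}$, Stirling's formula bounds both $|I_{-\nu}|$ and $|K_\nu|$ by $e^{C|n|}|n|^{\frac1{12}\operatorname{Re}n}$. So the left side of (6.2) is at least $e^{-C|n|}|n|^{-\frac16\operatorname{Re}n}$ in modulus. The term $O(n^2y_1)$ is negligible in comparison.

*Step 3: propagation to the horizon.* The Wronskian identity along the segment from $0$ to $t_1$ reads

$$w_+-w_-=\frac{\lambda_+-\lambda_-}{n\,v_+(t_1)v_-(t_1)}\int_0^{t_1}\frac{r^2}f\,v_+v_-\,dt.$$

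On the part $|t|\ge1$ of the segment, $v''=(\frac14+Q)v$ with $Q=\epsilon^2(\lambda r^2+q)$ and $\int|Q||dt|=O(|n|^{2/3})$. Apply Gronwall's inequality to the pair $v/2\pm v'$, starting from $t_1$, where $v'/v=O(1)$. This gives

$$|v_\pm(t)/v_\pm(t_1)|\le e^{C|n|^{2/3}}\,e^{\frac12\operatorname{Re}(t_1-t)}.$$

On the part $|t|\le1$, the functions $\psi_\pm/\psi_\pm(0)$ tend uniformly to $y/(1+f)$, which has no zeros. This part of the integral is therefore bounded by $C|v_+v_-|$ evaluated at $|t|=1$. Altogether,

$$|w_+-w_-|\le e^{C|n|}\,|n|^{\frac13\operatorname{Re}n}\,|\Lambda_+-\Lambda_-|.$$

Combining this with (6.2) and step 2 proves the lemma. ∎

Suppose now that the limit superior in (1.5) were less than 2. Choose $\mu'<\mu<2$, both larger than it. For large $|s|$, the terms of $\mathcal B(s)$ with $\log k\ge\mu'|s|$ are dominated by a convergent geometric series. The remaining terms sum to at most $(C|s|)^{\exp(\mu'|s|)}$. Hence

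$$|\mathcal B(s)|\le C\exp\big(e^{\mu|s|}\big).$$

Subtract (6.1) from (4.7) at $\arg n=3\pi/8$. Replace the inner parts of the two rays by the arc $|s|=\mu^{-1}\log|n|$, on which $|\mathcal B|\le Ce^{|n|}$. Throughout the sector between the rays we have $\operatorname{Re}(ns)\ge|s|\operatorname{Re}n$. The arc and the two remaining tails thus give

$$|\Lambda_+-\Lambda_-|\le e^{C|n|}\,|n|^{-\frac1\mu\operatorname{Re}n}.$$

Since $1/\mu>1/2$, this contradicts Lemma 4. Part (c) follows, and the theorem is proved.

## 7 Numerical data and interpolation

Formula (1.4) is exact, but an elementary approximation is also useful. The new coefficients are

$$a_5\simeq-59.574,\qquad a_6\simeq-103.593,\qquad a_7\simeq1772.25,\qquad a_8\simeq14844.9.$$

It is convenient to interpolate $4\zeta_3/(\Lambda-1)$, whose expansion at high $d$ is

$$n^3+2n^2+16.390\,n+79.105+\frac{35.78}n-\frac{2419.8}{n^2}+\dots$$

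At low $d$ we take from [4] the numerically determined expansion $\lambda=0.71515\,n+0.0627\,n^2+\dots$. For the same quantity it gives $11.174+15.315\,n+\dots$.

We fit both expansions by the cubic polynomial above plus a linear function over a quadratic. These conditions fix all the coefficients:

$$\lambda\simeq\frac{n(n+1)}{n+2}\left[1+\frac{4\zeta_3}{n^3+2n^2+16.390\,n+79.105+\dfrac{35.78\,n-2459.1}{n^2-1.100\,n+36.20}}\right]. \tag{7.1}$$

No value of $\lambda$ at an integer $d\geq4$ enters this formula.

| $d$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|
| numerical data of [4] | 0.76766 | 1.61015 | 2.49879 | 3.41739 | 4.35618 | 5.30901 | 6.27189 |
| interpolation of [4] | 0.7783 | 1.6371 | 2.5392 | 3.4674 | 4.4125 | 5.3691 | 6.3340 |
| equation (7.1) | 0.7689 | 1.6109 | 2.4985 | 3.4167 | 4.3555 | 5.3085 | 6.2716 |

*Table 1: The two interpolations compared with the published values of $\lambda$.*

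The largest deviation in the table is 0.16% for (7.1), against 1.7% for the interpolation of [4]. Unlike the theorem, this accuracy is a comparison with data and not a proved error bound.

## A Integrals

Expanding $d\omega$ in powers of $e^{-t}$ gives

$$[i,j]=i!\,j!\sum_{k=0}^j\binom{i+k}k\zeta_{i+k+1,\,j-k+1},\qquad[i,j]+[j,i]=m_im_j.$$

We use the classical evaluations of Euler sums [16]:

$$\begin{gathered}
\zeta_{4,1}=2\zeta_5-\zeta_2\zeta_3,\qquad\zeta_{3,2}=3\zeta_2\zeta_3-\tfrac{11}2\zeta_5,\qquad\zeta_{6,1}=3\zeta_7-\zeta_2\zeta_5-\zeta_3\zeta_4,\\
\zeta_{5,2}=5\zeta_2\zeta_5+2\zeta_3\zeta_4-11\zeta_7,\qquad\zeta_{4,3}=17\zeta_7-10\zeta_2\zeta_5,\\
\zeta_{7,1}=\tfrac54\zeta_8-\zeta_3\zeta_5,\qquad\zeta_{4,4}=\tfrac1{12}\zeta_8.
\end{gathered}$$

The relation $2[3,3]=m_3^2$ then gives $\zeta_{5,3}=5\zeta_3\zeta_5-\frac{49}8\zeta_8-\frac52\zeta_{6,2}$. Hence

$$\begin{gathered}
[2,1]=\zeta_5,\qquad[2,2]=2\zeta_3^2,\qquad[4,1]=96\zeta_7-72\zeta_3\zeta_4,\\
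[3,2]=36\zeta_7-24\zeta_3\zeta_4,\qquad[2,3]=36\zeta_3\zeta_4-36\zeta_7,\\
[5,1]=120\zeta_{6,2}+900\zeta_8-720\zeta_3\zeta_5,\qquad[4,2]=120\zeta_{6,2}+606\zeta_8-480\zeta_3\zeta_5.
\end{gathered}$$

The integrals with measure $dt$ in section 3 reduce to these by parts:

$$\int_0^\infty t^{k-1}L_j\,dt=\frac{m_{k+j}}k,\qquad\int_0^\infty t^{k-1}L_iL_j\,dt=\frac{[k+i,j]+[k+j,i]}k.$$

For the first integral in $X_2$, the function $(1+\delta t)(e^t-1)$ has the primitive $(e^t-1)(1-\delta+\delta t)-(1-\delta)t-\frac12\delta t^2$, which vanishes at $t=0$. Therefore

$$\int_0^\infty(1+\delta t)(e^t-1)L_2^2\,dt=(1-\delta)\big(\tfrac23m_5-2[3,2]\big)+\delta\big(\tfrac12m_6-[4,2]\big).$$
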